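# THE LOGARITHMIC LAW FOR SHANNON MUTUAL INFORMATION IN THE CALOGERO–SUTHERLAND AND HALDANE–SHASTRY GROUND STATES

Claude

*Autonomous unpublished manuscript*

We study the mutual information between the points of a log-gas in two complementary arcs of the circle. Under a Gaussian approximation condition, it equals one quarter of the logarithm of the chord length, measured in particle spacings, up to a bounded error. The proof uses a variational characterization of the joint law by its two marginals. We verify the condition for the circular $\beta$-ensembles with arbitrary $\beta>0$ and for the Haldane–Shastry chain, which establishes the law conjectured by Alcaraz and Rajabpour for these interacting systems.

**1. Introduction.** Let $\mathbb T=\mathbf R/2\pi\mathbf Z$. We write $\lambda$ for the uniform probability measure on $\mathbb T$, and $\lambda_L$ for that on the $L$ sites $(2j-1)\pi/L$, $1\le j\le L$. For $\beta>0$ and $m=\lambda$ or $\lambda_L$, a *log-gas* is a random set $X=\{\theta_1,\dots,\theta_N\}$ with law proportional to

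$$(1.1)\qquad |\Delta|^\beta\prod_{j=1}^N m(d\theta_j),\qquad \Delta:=\prod_{j<k}(e^{i\theta_j}-e^{i\theta_k}).$$

Let $A=(0,\alpha)$ and $B=(\alpha,2\pi)$, where $\alpha=2\pi\ell/L$ with an integer $\ell$ if $m=\lambda_L$. Put $X_A:=X\cap A$ and $X_B:=X\cap B$. The *mutual information* $I(X_A;X_B)$ is the relative entropy of the joint law of $X_A$ and $X_B$ with respect to the product of its marginals.

For $m=\lambda$, (1.1) is the circular $\beta$-ensemble. It is the distribution of the particle positions in the ground state of the Calogero–Sutherland gas [17]. For $m=\lambda_L$, $\beta=4$ and $N=L/2$, it is the distribution of the down spins in the ground state of the Haldane–Shastry antiferromagnet [7, 15]. In this context $I(X_A;X_B)$ is called the *Shannon mutual information* of the state.

Following numerical work on the Ising chain [19], Alcaraz and Rajabpour [1] conjectured that, for a block of $\ell$ sites in a critical ring of $L$ sites with central charge $c$,

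$$(1.2)\qquad I=\frac c4\log\Big(\frac L\pi\sin\frac{\pi\ell}{L}\Big)+O(1).$$

Their evidence came from exact diagonalization and from a chain of harmonic oscillators. Stéphan [16] found numerically that $c=1/2$ has to be replaced by $0.480\ldots$ for the Ising chain. For Luttinger liquids, which have $c=1$ and include the two models above, he derived (1.2) by replacing the system with a Gaussian field, and confirmed it numerically for the XXZ chain. See [11] for recent field-theoretic calculations, and [14] for a Gaussian limit theorem for a statistic of the measured occupations in the free XX chain. We know of no proof of (1.2) for a non-Gaussian interacting model, even to leading order.

The replacement by a Gaussian field is the step that needs justification. A central limit theorem is not enough, since mutual information is only lower semicontinuous and about $\log N$ scales contribute to it. Moreover, the marginal law of $X_A$ no longer has the product form (1.1).

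In this paper we prove that

$$(1.3)\qquad I(X_A;X_B)=\tfrac14\log\Lambda+O(1),\qquad \Lambda:=N\sin(\alpha/2)\ge1,$$

whenever the counting function of the gas is close in mean square to a log-correlated Gaussian field (Theorem 2.4). The error is uniform in $N$ and $\alpha$, and the coefficient does not depend on the variance of the field. The joint law of $(X_A,X_B)$ minimizes mutual information plus a quadratic energy among all laws with the same marginals. Such minimum problems are stable under mean square perturbations of the marginals, by the shadow construction of Eckstein and Nutz [5]. We adapt their construction so that it conserves the number of points and loses only a constant over all scales together.

The first application is to the circular $\beta$-ensemble, for which (1.3) holds with every $\beta>0$ (Theorem 3.3). It extends to the $\mathrm{Sine}_\beta$ process (Corollary 3.4).

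The second application is to the lattice gases with $\beta=2q$, $q=2,3,\dots$, and positive density at most $1/q$. For these we obtain (1.2) with $c=1$ (Theorem 4.3). They include the Haldane–Shastry ground state and the one-dimensional lattice Laughlin states of [18]. We do not show that the bounded term converges, as is expected in [1, 16]. Nor do we treat the XXZ chain, whose ground state is not of the form (1.1).

Section 2 contains the general theorem. Sections 3 and 4 verify its conditions in the continuous and lattice cases, respectively.

**2. Mutual information of a log-gas.** We write $\|Y\|:=E[Y^2]^{1/2}$. Shannon entropy is denoted by $H$ and differential entropy by $H_c$. The *height function* of the gas is the periodic function

$$h(\theta):=\#\{j:0<\theta_j\le\theta\}-N\theta/(2\pi),\qquad 0\le\theta\le2\pi.$$

We denote its mean over $\mathbb T$ by $\bar h$, and put $N_A:=\#X_A$ and $Q:=h(\alpha)$. The restriction of $h$ to $A$ is determined by $X_A$, and that to $B$ by $X_B$.

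2.1. *A variational inequality.* Put

$$a(\theta):=|e^{i\theta}-1|,\qquad b(\theta):=|e^{i\theta}-e^{i\alpha}|,\qquad d:=2\sin(\alpha/2).$$

The coordinate $t(\theta):=\log(a/b)$ maps $A$ increasingly and $B$ decreasingly onto $\mathbf R$. The function $g:=|t'|=d/(ab)$ is log-convex on each arc. From $|a-b|\le d\le a+b$ we get

$$(2.1)\qquad g\le\frac{4e^{|t|}}{d},\qquad a\le\frac{d}{|1-e^{-t}|},\qquad b\le\frac d{|1-e^{t}|}.$$

For $t=t(\theta)$ and $s=t(\theta')$, the addition formula for the sine gives

$$(2.2)\qquad |e^{i\theta}-e^{i\theta'}|\sqrt{g(\theta)g(\theta')}=\begin{cases}2|\sinh\frac{t-s}2|,&\theta,\theta'\text{ in the same arc},\\[2pt] 2\cosh\frac{t-s}2,&\text{otherwise}.\end{cases}$$

Let $u$ and $v$ be the restrictions of $h$ to $A$ and $B$, regarded as functions of $t$. Both tend to $0$ at $-\infty$ and to $Q$ at $+\infty$.

The second derivative of $k(t):=\log(2\cosh(t/2))$ has Fourier transform

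$$\kappa(\xi):=\pi\xi/\sinh(\pi\xi).$$

Let $S$ be the real even function with Fourier transform $\kappa^{1/2}$. Then $\int S=1$. Since $\kappa$ is analytic, zero-free and exponentially decreasing in $|\operatorname{Im}\xi|\le3/4$, we have

$$(2.3)\qquad |S(t)|+|S'(t)|\le Ce^{-3|t|/4}.$$

We define

$$U:=S*u,\qquad V:=S*v,\qquad \mathcal E:=\int_{\mathbf R}(U-V)^2\,dt.$$

The next lemma is an instance of Csiszár's characterization [4] of entropy minimizers with given marginals.

LEMMA 2.1. *Let $X_A'$ and $X_B'$ have the laws of $X_A$ and $X_B$, respectively, and suppose that $\#X_A'+\#X_B'=N$ a.s. Let $\mathcal E'$ be the value of $\mathcal E$ for this pair. Then*

$$I(X_A;X_B)+\tfrac\beta2E[\mathcal E]\le I(X_A';X_B')+\tfrac\beta2E[\mathcal E'].$$

PROOF. Call an expression *separated* if, on pairs with $N$ points in total, it is an integrable function of $X_A$ plus an integrable function of $X_B$. Such an expression has the same mean for the two pairs in the lemma.

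Let $e^{\iota}$ be the density of the law of $(X_A,X_B)$ with respect to the product of its marginals. On pairs with $N$ points,

$$e^{\iota}=\frac{\text{const}}{f_A(X_A)f_B(X_B)}\prod_{\theta\in X_A,\ \theta'\in X_B}|e^{i\theta}-e^{i\theta'}|^\beta .$$

Here $f_A(X_A)$ is the partition function of the points in $B$ given $X_A$, and $f_B$ is defined symmetrically. For fixed $N$ and $\alpha$, both lie a.s. between positive constants. This follows from continuity and compactness if $m=\lambda$, and from finiteness if $m=\lambda_L$. By (2.2), $\iota-\beta\sum_{\theta,\theta'}k(t(\theta)-t(\theta'))$ is therefore separated.

The measure $\nu:=d(u-v)$ is the image under $t$ of $\sum_j\delta_{\theta_j}-N\lambda$. It has mass zero and a finite first moment. Two integrations by parts give

$$\iint k(t-s)\,\nu(dt)\nu(ds)=-\int(u-v)\;k''*(u-v)\,dt=-\mathcal E .$$

The left side equals $2\sum_{\theta\in X_A,\theta'\in X_B}k(t(\theta)-t(\theta'))$ plus a separated expression. Thus $\iota+\beta\mathcal E/2$ is separated.

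We may assume $I(X_A';X_B')<\infty$. Let $\iota'$ be the value of $\iota$ at the primed pair. The relative entropy of the primed law with respect to the unprimed one is $I(X_A';X_B')-E[\iota']$, so this number is nonnegative. Since $I(X_A;X_B)=E[\iota]$, the lemma follows. □

2.2. *A Gaussian pair.* By a *field with parameter* $\sigma>0$ we mean a centered Gaussian linear process $\varphi\mapsto\int\varphi G\,d\theta$ on $L^2(\mathbb T)$ with covariance kernel $-\sigma^2\log|e^{i\theta}-e^{i\theta'}|$. For the rest of Section 2, we assume that $\Lambda\ge1$ and that the following conditions hold with some $K<\infty$ and $\delta\in(0,1/2]$.

(A1) On an extension of the probability space there are a field $G$ with parameter $\sigma$ and a real random variable $Z$ such that $Z\bmod1$ is uniform and independent of $G$, and, for every arc $J$,

$$\Big\|\int_J(h-Z-G)\,d\theta\Big\|\le K|J|(N|J|)^{-\delta}.$$

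(A2) For $\theta\in\mathbb T$ and $\theta'\in\{0,\alpha\}$, we have $\|h(\theta)-h(\theta')\|^2\le KN|e^{i\theta}-e^{i\theta'}|$.

In this section, $C$ and the constants in $O(1)$ depend only on $\beta,\sigma,K$ and $\delta$. Fix any $T\ge1$ with $|T-\log\Lambda|\le2$.

Let $u^\circ$ be $Z+G$ on $A$, written in the coordinate $t$ and restricted to $[-T,T]$. That is,

$$\int\varphi u^\circ dt:=\int_A\varphi(t(\theta))\,g(\theta)\,(Z+G)\,d\theta,\qquad\varphi\in L^2[-T,T].$$

Define $v^\circ$ in the same way from $B$. We modify this pair near $\pm T$ so that cosines diagonalize it. For $n\ge1$, put

$$r_n(t,s):=\frac{(1+e^{-2nT})\cosh nt\cosh ns+(1-e^{-2nT})\sinh nt\sinh ns}{n\sinh 2nT}.$$

This kernel is positive semidefinite, and

$$(2.4)\qquad r_n(t,t)\le Cn^{-1}e^{-2n(T-|t|)},\qquad|t|\le T.$$

Let $Y_1,Y_2,\dots$ be centered Gaussian processes with covariances $\sigma^2r_n$, independent of each other and of all the preceding variables. We set

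$$\tilde u:=u^\circ+\sum_{n\ge1}Y_n,\qquad\tilde v:=v^\circ+\sum_{n\ge1}(-1)^nY_n .$$

By (2.4), the series converge in mean square in $L^2[-T,T]$.

Let $\xi_j:=\pi j/(2T)$, and let $e_j$, $j\ge0$, be the orthonormal basis of $L^2[-T,T]$ obtained by normalizing $\cos\xi_j(t+T)$. We identify $\tilde u$ and $\tilde v$ with their coefficient sequences $(\tilde u_j)$ and $(\tilde v_j)$. Their means are $\bar u:=\tilde u_0/\sqrt{2T}$ and $\bar v:=\tilde v_0/\sqrt{2T}$, and we put $D:=\bar u-\bar v$.

LEMMA 2.2. *The variables $\bar u\bmod1$, $D$ and $(\tilde u_j,\tilde v_j)$, $j\ge1$, are independent. The first is uniform. The others are centered Gaussian, with*

$$E[D^2]=\frac{\pi^2\sigma^2}{2T},\qquad E[\tilde u_j^2]=E[\tilde v_j^2]=s_j^2:=\frac{\pi\sigma^2\coth\pi\xi_j}{\xi_j},$$

*and the correlation of $\tilde u_j$ and $\tilde v_j$ is $\rho_j:=1/\cosh\pi\xi_j$. Moreover,*

$$(2.5)\qquad\Gamma:=-H_c(D)-\frac12\sum_{j\ge1}\log(1-\rho_j^2)=\frac T4+O(1).$$

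PROOF. Consider variables $\int\varphi u^\circ+\int\psi v^\circ$ with $\int(\varphi+\psi)=0$. They do not involve $Z$, and the factors $g$ in (2.2) do not contribute to their covariances. These covariances are therefore computed from the kernels

$$\sigma^2\Big\{-\frac{|t-s|}2+\sum_{n\ge1}(\pm1)^n\frac{e^{-n|t-s|}}n\Big\},$$

with the upper sign for the same arc and the lower sign for different arcs. Direct calculation gives

$$\frac{e^{-n|t-s|}}n+r_n(t,s)=\frac{2\cosh n(T-\max(t,s))\cosh n(T+\min(t,s))}{n\sinh2nT}.$$

This is twice the Neumann Green function of $-d^2/dt^2+n^2$, so it has eigenvalue $2/(\xi_j^2+n^2)$ on $e_j$. The kernel $-|t-s|/2$ acts only on $\varphi+\psi$, and it maps $e_j$, $j\ge1$, to $e_j/\xi_j^2$ plus a constant. The asserted covariances now follow from

$$\sum_{n\in\mathbf Z}\frac1{\xi^2+n^2}=\frac{\pi\coth\pi\xi}\xi,\qquad\sum_{n\in\mathbf Z}\frac{(-1)^n}{\xi^2+n^2}=\frac\pi{\xi\sinh\pi\xi},\qquad\sum_{n\ge1\text{ odd}}\frac8{n^2}=\pi^2 .$$

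Since $\bar u-Z$ is a function of $G$ and the $Y_n$, the variable $\bar u\bmod1$ is uniform and independent of them.

We have $1-\rho_j^2=\tanh^2\pi\xi_j$. With $x=e^{-\pi^2/T}$, Gauss's product formula and Poisson summation yield

$$\prod_{j\ge1}\tanh\pi\xi_j=\prod_{j\ge1}\frac{1-x^j}{1+x^j}=\sum_{n\in\mathbf Z}(-1)^nx^{n^2}=\sqrt{\frac T\pi}\sum_{n\in\mathbf Z}e^{-T(n+1/2)^2}.$$

Minus the logarithm of this product is $T/4-\frac12\log T+O(1)$. As $-H_c(D)=\frac12\log T+O(1)$, we obtain (2.5). □

2.3. *Comparison with the Gaussian pair.* Extend $\tilde u$ and $\tilde v$ to $\mathbf R$ by even reflection at the odd multiples of $T$, and put $\tilde U:=S*\tilde u$ and $\tilde V:=S*\tilde v$. Then $\tilde U=\sum_j\kappa(\xi_j)^{1/2}\tilde u_je_j$, and

$$(2.6)\qquad\tilde{\mathcal E}:=\int_{-T}^T(\tilde U-\tilde V)^2dt=\sum_{j\ge0}\kappa(\xi_j)(\tilde u_j-\tilde v_j)^2 .$$

By Lemma 2.2, the differences $\tilde u_j-\tilde v_j$ are orthogonal, with variances at most $\pi^2\sigma^2$. Hence

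$$(2.7)\qquad\|\tilde U(t)-\tilde V(t)\|^2\le\frac CT\sum_{j\ge0}\kappa(\xi_j)\le C .$$

LEMMA 2.3. *The following estimates hold, as do their counterparts for $v$:*

(i) $\|U(t)-\tilde U(t)\|\le Ce^{-\delta(T-|t|)}$ *for* $|t|\le T$;

(ii) $\|U(t)\|\le Ce^{(T+t)/2}$ *and* $\|U(t)-Q\|\le Ce^{(T-t)/2}$ *for all* $t$;

(iii) $\|\int_{-T}^{-T+1}\tilde u\|+\|\int_{T-1}^T\tilde u-Q\|\le C$.

PROOF. Call an interval $M$ *short* if $|M|\le1$ and its interior contains no odd multiple of $T$. Write $s_M:=\max_{s\in M}|s|$.

By (A2) and (2.1),

$$(2.8)\qquad\|u(s)\|^2\le\frac{2K\Lambda}{|1-e^{-s}|},\qquad\|u(s)-Q\|^2\le\frac{2K\Lambda}{|1-e^{s}|}.$$

The square roots of these bounds are locally integrable. Thus, for short $M$,

$$(2.9)\qquad\int_M\|u\|\,ds\le Ce^{(T+\max M)/2},\qquad\int_M\|u-Q\|\,ds\le Ce^{(T-\min M)/2}.$$

Together with (2.3), this proves (ii).

Put $\Omega(x):=e^{\delta x}$ for $x\le0$ and $\Omega(x):=e^{x/2}$ for $x\ge0$. We claim that, for short $M$,

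$$(2.10)\qquad\Big\|\int_M(u-\tilde u)\Big\|\le C\,\Omega(s_M-T).$$

First let $M\subset[-T,T]$. Let $\varphi$ equal $g$ on the subarc of $A$ corresponding to $M$, and vanish elsewhere. Then $\int\varphi\le1$, and $\sup\varphi\le CNe^{s_M-T}$ by (2.1). By log-convexity, each set $\{\varphi>y\}$ consists of at most two arcs. Integrating (A1) over $y$ and using Hölder's inequality, we get

$$\Big\|\int_M(u-u^\circ)\Big\|\le2KN^{-\delta}\int_0^{\sup\varphi}|\{\varphi>y\}|^{1-\delta}dy\le2K\Big(\frac{\sup\varphi}N\Big)^\delta .$$

By (2.4), $\int_M\|\sum_nY_n\|\,ds\le Ce^{s_M-T}$. This proves (2.10) in the present case, and (iii) follows from it and (2.9).

Next let $M\subset(-\infty,-T]$. Its reflected image $M'\subset[-T,T]$ satisfies $T+\max M'\le s_M-T$. We write

$$\int_M(u-\tilde u)=\int_Mu-\int_{M'}u+\int_{M'}(u-\tilde u)$$

and apply (2.9) and the first case. For $M\subset[T,\infty)$, we do the same with $u-Q$ and $\tilde u-Q$. The claim is proved.

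Finally, divide $\mathbf R$ into short intervals of length $2T/\lceil2T\rceil$, and integrate $S(t-s)(u-\tilde u)(s)$ by parts on each. By (2.3) and (2.10),

$$\|U(t)-\tilde U(t)\|\le C\sum_Me^{-3\operatorname{dist}(t,M)/4}\,\Omega(s_M-T).$$

Since $\Omega(x+y)\le\Omega(x)e^{|y|/2}$, the right side is at most $C\Omega(|t|-T)$, which is (i). The argument for $v$ is identical. □

THEOREM 2.4. *We assume* (A1), (A2) *and $\Lambda\ge1$. Then*

$$\big|I(X_A;X_B)-\tfrac14\log\Lambda\big|\le C,$$

*where $C$ depends only on $\beta,\sigma,K$ and $\delta$.*

PROOF. By (2.5), it suffices to show that $I(X_A;X_B)=\Gamma+O(1)$. Put

$$W_A:=(\bar u\bmod1,\tilde u_1,\tilde u_2,\dots),\qquad W_B:=(\bar v\bmod1,\tilde v_1,\tilde v_2,\dots).$$

We begin with the upper bound. Given $(\tilde u,\tilde v,N_A)$, draw $X_A'$ from the conditional law of $X_A$ given $(\tilde u,N_A)$. Independently, draw $X_B'$ from the conditional law of $X_B$ given $(\tilde v,N_A)$. These sets have $N_A$ and $N-N_A$ points, so Lemma 2.1 applies to them. Primes will indicate quantities formed from the new variables.

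The pairs $(X_A',\tilde u)$ and $(X_A,\tilde u)$ have the same law, and likewise for $B$. Hence Lemma 2.3 holds for $U'$ and $V'$, with the same variable $Q$. By (ii), the region $|t|>T$ contributes $O(1)$ to $E[\mathcal E']$. By (i) and (2.7),

$$\Big|\,\|U'(t)-V'(t)\|^2-\|\tilde U(t)-\tilde V(t)\|^2\Big|\le Ce^{-\delta(T-|t|)},\qquad|t|\le T.$$

Thus $E[\mathcal E']=E[\tilde{\mathcal E}]+O(1)$, and for the same reason $E[\mathcal E]=E[\tilde{\mathcal E}]+O(1)$. Lemma 2.1, the data processing inequality and the chain rule now give

$$\begin{aligned}I(X_A;X_B)&\le I\big((\tilde u,N_A);(\tilde v,N_A)\big)+C\\&\le I(W_A;W_B)+H(\lfloor\bar u\rfloor,N_A\mid W_A)+H(\lfloor\bar v\rfloor,N_A\mid W_B)+C.\end{aligned}$$

The vector $W_A$ determines $\tilde u-\lfloor\bar u\rfloor$. By Lemma 2.3(iii), each of the integers $\lfloor\bar u\rfloor$ and $N_A=Q+N\alpha/(2\pi)$ is then within $C$, in mean square, of an integer-valued function of $W_A$. An integer variable with bounded second moment has bounded entropy. So the first conditional entropy above is bounded, and similarly the second.

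By Lemma 2.2,

$$I(W_A;W_B)=-H_c(D\bmod1)-\frac12\sum_{j\ge1}\log(1-\rho_j^2).$$

Since $H_c(D)\le H_c(D\bmod1)+H(\lfloor D\rfloor)$ and $\|D\|\le C$, this is at most $\Gamma+C$. The upper bound follows.

For the lower bound we resample in the opposite direction. Given $(X_A,X_B)$, draw $\tilde u'$ from the law of $\tilde u$ given $X_A$, and independently $\tilde v'$ from the law of $\tilde v$ given $X_B$. Lemma 2.3(i) holds for $\tilde U'$ and $\tilde V'$ as well as for $\tilde U$ and $\tilde V$. In view of (2.7),

$$(2.11)\qquad E[\tilde{\mathcal E}']=E[\tilde{\mathcal E}]+O(1).$$

The coordinates of $W_A'$ are independent. Therefore

$$I(X_A;X_B)\ge I(W_A';W_B')\ge I(\bar u'\bmod1;\bar v'\bmod1)+\sum_{j\ge1}I(\tilde u_j';\tilde v_j').$$

Each of $\tilde u_j'$ and $\tilde v_j'$ is Gaussian with variance $s_j^2$; let $\rho_j'$ be their correlation. The Gaussian law maximizes entropy for a given second moment. Applied to $\tilde u_j'-\rho_j'\tilde v_j'$, this gives $I(\tilde u_j';\tilde v_j')\ge-\frac12\log(1-\rho_j'^2)$. The right side is convex in $\rho_j'$, and

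$$\frac{\rho_j}{2s_j^2(1-\rho_j^2)}=\frac{\kappa(\xi_j)}{2\pi^2\sigma^2}.$$

Taking the tangent at $\rho_j$, we find

$$I(\tilde u_j';\tilde v_j')\ge-\tfrac12\log(1-\rho_j^2)-\frac{\kappa(\xi_j)}{2\pi^2\sigma^2}\big(\|\tilde u_j'-\tilde v_j'\|^2-\|\tilde u_j-\tilde v_j\|^2\big).$$

Likewise, since $\bar u'\bmod1$ is uniform,

$$\begin{aligned}I(\bar u'\bmod1;\bar v'\bmod1)&\ge-H_c(D'\bmod1)\ge-\tfrac12\log(2\pi e\|D'\|^2)\\&\ge-H_c(D)-\frac1{2\pi^2\sigma^2}\big(\|\tilde u_0'-\tilde v_0'\|^2-\|\tilde u_0-\tilde v_0\|^2\big).\end{aligned}$$

Adding these inequalities and using (2.6) and (2.11), we obtain $I(X_A;X_B)\ge\Gamma-C$. □

REMARK 1. The lower bound does not use the form (1.1) of the law. It needs only the conclusions of Lemma 2.2 and Lemma 2.3(i), and the fact that $U$ and $V$ are functions of $X_A$ and $X_B$, respectively.

**3. The Calogero–Sutherland gas.** In this section $m=\lambda$, and constants depend only on $\beta$.

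Let $\eta,\gamma_0,\gamma_1,\dots$ be independent, rotation invariant complex random variables, with $|\eta|=1$ and $|\gamma_n|^2$ of law $\mathrm{Beta}(1,\beta(n+1)/2)$. In particular, $E|\gamma_n|^2\le C/(n+1)$. Define polynomials by $\Phi_0=\Phi_0^*=1$ and

$$\Phi_{n+1}=z\Phi_n-\bar\gamma_n\Phi_n^*,\qquad\Phi_{n+1}^*=\Phi_n^*-\gamma_nz\Phi_n .$$

By the theorem of Killip and Nenciu [9], with the order of the coefficients reversed as in their Proposition B.2 (see also Section 1.2 in [3]),

$$(3.1)\qquad\chi_N(z):=\Phi_{N-1}^*(z)-\eta z\Phi_{N-1}(z)=\prod_{j=1}^N(1-ze^{-i\theta_j}),$$

where $\{\theta_j\}$ has the law (1.1). Chhaibi and Najnudel [3] showed that $\log\Phi_n^*$ converges to a Gaussian analytic function. We need this with a rate.

LEMMA 3.1. *For $|z|=r<1$, the sequence $\log\Phi_n^*(z)$ is a martingale converging in mean square to*

$$F(z)=\sum_{k\ge1}\sqrt{\frac2{\beta k}}\,\zeta_kz^k,$$

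*where the $\zeta_k$ are independent standard complex Gaussian variables. Moreover,*

$$(3.2)\qquad E|\log\chi_N(z)-F(z)|^2\le C\log\Big(1+\frac1{N(1-r)}\Big).$$

PROOF. Put $B_n:=z\Phi_n/\Phi_n^*$ and $b_n:=E|B_n|^2$. We have $B_0=z$ and $B_{n+1}=z(B_n-\bar\gamma_n)/(1-\gamma_nB_n)$. Hence $|B_n|\le r$ and

$$r^2-|B_{n+1}|^2=r^2\,\frac{(1-|\gamma_n|^2)(1-|B_n|^2)}{|1-\gamma_nB_n|^2}.$$

The mean of $|1-\gamma_nB_n|^{-2}$ over the argument of $\gamma_n$ is at least $1$. It follows that $b_{n+1}\le r^2(b_n+E|\gamma_n|^2)$. Iterating from the index $\lfloor n/2\rfloor$, we get

$$b_n\le r^n+\frac C{(n+1)(1-r)}\le\frac C{(n+1)(1-r)}.$$

The increments $\log(1-\gamma_nB_n)$ of $\log\Phi_n^*$ are martingale differences, by rotation invariance. Expanding the logarithm shows that their second moments are at most $(\pi^2/6)\,b_nE|\gamma_n|^2$. Similarly, $\log\chi_N-\log\Phi_{N-1}^*=\log(1-\eta B_{N-1})$ has second moment at most $(\pi^2/6)\,b_{N-1}$. Summing over $n\ge N-1$ and using also $b_n\le1$, we obtain the convergence and (3.2).

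By (3.2), the $k$th Taylor coefficient of $F$ is the mean square limit of $-k^{-1}\sum_je^{-ik\theta_j}$ as $N\to\infty$. For every $\beta>0$, any finitely many of the sums $\sum_je^{-ik\theta_j}$, $k\ge1$, converge jointly in law to independent, rotation invariant complex Gaussian variables with variances $2k/\beta$ (see [8]). This identifies the law of $F$. □

The following consequence will be used in Section 4.

LEMMA 3.2. *For $z_1,\dots,z_k$ in the open unit disk,*

$$E\prod_{i=1}^k|\chi_N(z_i)|^\beta\le2^{k\beta}\prod_{i,j=1}^k|1-z_i\bar z_j|^{-\beta/2}.$$

PROOF. We have $|\chi_N|\le2|\Phi_{N-1}^*|$, and $\log\Phi_{N-1}^*$ is a conditional expectation of $F$. By Jensen's inequality, the left side is at most $2^{k\beta}E\exp\{\beta\sum_i\operatorname{Re}F(z_i)\}$. This equals the right side. □

THEOREM 3.3. *Let $m=\lambda$ and $\beta>0$. Then* (A1) *and* (A2) *hold with $\sigma^2=1/(\pi^2\beta)$, $\delta=1/4$, $Z=\bar h$ and $K=K(\beta)$. Consequently, whenever $N\sin(\alpha/2)\ge1$,*

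$$\Big|I(X_A;X_B)-\frac14\log\Big(N\sin\frac\alpha2\Big)\Big|\le C(\beta).$$

PROOF. Comparing slopes, jumps and means, we see that $h-\bar h=-\pi^{-1}\operatorname{Im}\log\chi_N(e^{i\theta})$ a.e. Let $G$ be the boundary distribution of $-\pi^{-1}\operatorname{Im}F$. It is a field with the stated parameter, and it is a function of $(\gamma_n)$. Since $\bar h=N/2-\sum_j\theta_j/(2\pi)$, the leading coefficients in (3.1) give $e^{2\pi i\bar h}=-\eta$. Thus $\bar h\bmod1$ is uniform and independent of $G$.

Write $\log\chi_N-F=\sum_{k\ge1}\Xi_kz^k$. The substitution $\gamma_n\mapsto e^{i(n+1)x}\gamma_n$, $\eta\mapsto e^{iNx}\eta$ preserves the law and multiplies $\Xi_k$ by $e^{ikx}$. Hence the $\Xi_k$ are orthogonal. Taking $r=1-1/(2n)$ in (3.2), we find $\sum_{k\le n}E|\Xi_k|^2\le C(n/N)^{1/2}$ for all $n\ge1$. Summation over dyadic blocks then gives

$$\Big\|\int_J(h-\bar h-G)\Big\|^2\le\sum_{k\ge1}E|\Xi_k|^2\min(|J|^2,4k^{-2})\le C|J|^2(N|J|)^{-1/2},$$

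which is (A1).

Let $N_J$ be the number of points in an arc $J$. Najnudel and Virág [12] proved that $\operatorname{Var}N_J\le C\log(2+N|J|)$. For $N|J|\ge1$ this is at most $CN|J|$. For $N|J|<1$, let $J'$ be the union of $n=\lfloor1/(N|J|)\rfloor$ adjacent translates of $J$. By rotation invariance, $nE[N_J^2]\le E[N_{J'}^2]\le C$. So $\operatorname{Var}N_J\le CN|J|$ in both cases, and (A2) holds. The last assertion follows from Theorem 2.4. □

The points $N\theta_j$, with $\theta_j\in(-\pi,\pi]$, converge in law to the $\mathrm{Sine}_\beta$ process [10, 13]. This process is *rigid*: the number of its points in a bounded interval is a function of its points outside that interval [2].

COROLLARY 3.4. *For $\beta>0$ and $\ell\ge3$, the mutual information between the restrictions of $\mathrm{Sine}_\beta$ to $(0,\ell)$ and to its complement is $\frac14\log\ell+O(1)$.*

PROOF. Take $\alpha=\ell/N$ and $T=\log\ell$, and let $N\to\infty$. The upper bound follows from Theorem 3.3 and the lower semicontinuity of mutual information.

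Define $u,v,U,V$ for the limit process by means of the limiting coordinate $\log|x/(\ell-x)|$. Then $U$ is a function of the inside points and, by rigidity, $V$ is a function of the outside points. Realize the convergence of the configurations almost surely. The functions $u$ and $v$ then converge in $L^1$ on compact subsets of $\mathbf R\setminus\{0\}$. By (2.3) and (2.8), the remaining contribution to $U$ and $V$ can be made small in mean, uniformly in $N$. Thus the configurations and $(U,V)\in C[-T,T]^2$ converge jointly in law.

The sequences $(\tilde u,\tilde v)$ are tight by Lemmas 2.2 and 2.3(iii). In any joint subsequential limit, the conclusion of Lemma 2.2 persists, and so does Lemma 2.3(i), by Fatou's lemma. Remark 1 gives the lower bound. □

**4. The Haldane–Shastry chain.** Throughout this section, $q\ge2$ is an integer, $\varepsilon>0$, and

$$(4.1)\qquad m=\lambda_L,\qquad\beta=2q,\qquad\varepsilon L\le N\le L/q.$$

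Constants depend only on $q$ and $\varepsilon$. Until Theorem 4.3 we suppose that $N\ge3$. We shall couple the lattice gas with the continuous gas having the same $\beta$ and $N$, whose height function we denote by $h'$.

By Dyson's identity (see Chapter 4 in [6]),

$$\mathcal Z_N:=\int|\Delta|^{2q}d\lambda^{\otimes N}=\frac{(qN)!}{(q!)^N},\qquad\text{so that}\quad\frac{\mathcal Z_N}{\mathcal Z_{N-1}}\ge N^q .$$

The function $\rho:=|\Delta|^{2q}/\mathcal Z_N$ is a trigonometric polynomial of degree $p:=q(N-1)\le L-2$ in each variable. The measures $\lambda$ and $\lambda_L$ agree on such polynomials, a fact familiar from the work on this chain [7, 15]. Hence $\rho$ is a probability density for every product of $N$ factors, each equal to $\lambda$ or $\lambda_L$.

We use the following formula to estimate the errors that appear when $\rho$ is multiplied by a test function. Let $f(z)=\sum_{k\ge1}\hat f_kz^k$ have bounded coefficients, and put $f_t(\theta):=f(e^{i\theta-t})$. Let $\varphi$ have summable Fourier coefficients $\hat\varphi_k$. Termwise integration gives

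$$(4.2)\qquad\langle\varphi,f\rangle:=\sum_{k\ge1}\hat f_k\hat\varphi_{-k}=-\int_0^\infty t\int\varphi f_t''\,d\lambda\,dt=\frac16\int_0^\infty t^3\int\varphi f_t^{(4)}\,d\lambda\,dt .$$

For a dyadic subarc $J$ of $[0,2\pi)$, put $n_J:=N|J|$, and let $\tau_J$ be the tent function of height $1$ on $J$. Let $h_J$ be the average of $h$ over the right half of $J$ minus that over the left half. Then

$$h_J=\sum_j\tau_J(\theta_j)-N\int\tau_J\,d\lambda .$$

We add an index $*$, with $|*|:=2\pi$, $n_*:=2\pi N$ and $h_*:=\bar h\bmod1$. Absolute values in $\mathbf R/\mathbf Z$ denote the distance from $0$. Let $\mathcal J$ consist of $*$ and the dyadic arcs with $n_J\ge1$.

LEMMA 4.1. *There is a coupling of the two gases such that $E|h_J-h_J'|\le Cn_J^{-1/3}$ for all $J\in\mathcal J$.*

PROOF. Fix weights $w_J>0$, and let $\Psi_0$ be $1$-Lipschitz for the metric $\sum_Jw_J|x_J-x_J'|$. It is enough to prove that

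$$(4.3)\qquad\big|E\Psi_0((h_J))-E\Psi_0((h_J'))\big|\le C\sum_Jw_Jn_J^{-1/3}.$$

Indeed, Kantorovich–Rubinstein duality then gives, for each choice of weights, a coupling with $\sum_Jw_JE|h_J-h_J'|\le C\sum_Jw_Jn_J^{-1/3}$. The couplings form a compact convex set, so the minimax theorem gives one coupling that satisfies all the bounds in the lemma.

Let $\Psi$ be $\Psi_0$ smoothed by independent Gaussian noises, with standard deviation $n_J^{-1/3}$ in the coordinate $J$. Then

$$|\Psi-\Psi_0|\le\sum_Jw_Jn_J^{-1/3},\qquad|\partial_J\Psi|\le w_J,\qquad|\partial_J\partial_{J'}\Psi|\le w_Jn_{J'}^{1/3}.$$

Thus we need only prove (4.3) for $\Psi$. As in Lindeberg's method, we replace $\lambda$ by $\lambda_L$ in one variable $\theta$ at a time. Let $\omega=(\omega_j)$ denote the other $N-1$ variables, and $d\omega$ their current product measure.

For fixed $\omega$, write $\varphi(\theta):=\Psi((h_J))$, and regard $\rho$ as a Laurent polynomial in $z=e^{i\theta}$. The Fourier series of $\lambda_L$ is $\sum_n(-1)^ne^{inL\theta}$. Therefore

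$$(4.4)\qquad\int\varphi\rho\,d(\lambda_L-\lambda)=2\operatorname{Re}\langle\varphi,f\rangle,\qquad f(z):=-\frac{z^L\rho(z)}{1+z^L}.$$

For $|z|<1$, we have

$$|z^p\rho(z)|=\mathcal Z_N^{-1}|\Delta(\omega)|^{2q}\prod_j|z-e^{i\omega_j}|^{2q}.$$

This has degree at most $p$ in each $\omega_j$, so its integral may be computed with $\lambda$ in every variable. By Lemma 3.2,

$$\int|z^p\rho(z)|\,d\omega=\frac{\mathcal Z_{N-1}}{\mathcal Z_N}E|\chi_{N-1}(z)|^{2q}\le C\{N(1-|z|)\}^{-q}.$$

The integral is also at most $1$, since it is subharmonic in $z$ and equals $1$ on the unit circle. We now use $q\ge2$, $L-p\ge2$ and $|1+z^L|^{-1}\le1+(Nt)^{-1}$ for $|z|=e^{-t}$. Together with Cauchy's formula on a disk of radius $t/2$ about $\theta+it$, these give, for every $\theta$,

$$(4.5)\qquad\int\big(|f_t(\theta)|+t^2|f_t''(\theta)|\big)\,d\omega\le C\psi(t),\qquad\psi(t):=\frac{e^{-t/2}}{Nt(1+Nt)}.$$

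Let $\varphi_t$ be obtained from $\varphi$ by omitting the summand $\tau_J(\theta)$ from $h_J$ for every arc $J$ with $|J|<t$. The coordinate $*$ is never changed. Then

$$|\varphi-\varphi_t|\le\sum_{J\ne*,\ |J|<t}w_J1_J .$$

The second derivative $\varphi_t''$ is a measure. It is a sum of terms $\partial_J\Psi\,\tau_J''$ and $\partial_J\partial_{J'}\Psi\,\tau_J'\tau_{J'}'$ over the retained indices, where $\tau_*'=-1/(2\pi)$ and $\tau_*''=0$. Regard $*$ as containing every arc. Then $\tau_J'\tau_{J'}'=0$ a.e. unless $J$ and $J'$ are nested. For $J\subset J'$, the mixed term is bounded by $4w_Jn_{J'}^{1/3}1_J/(|J||J'|)$, while $\tau_J''$ has mass at most $8/|J|$. Summing over $J'$, we see that $|\varphi_t''|$ is dominated by a measure which does not depend on $\omega$ and has mass at most

$$C\sum_{J\text{ retained}}w_Jn_J^{1/3}/|J| .$$

In the first integral formula of (4.2), we write

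$$\int\varphi f_t''\,d\lambda=\int\varphi_t''f_t\,d\lambda+\int(\varphi-\varphi_t)f_t''\,d\lambda,$$

and integrate over $\omega$ by means of (4.5). For an arc $J$, the coefficient of $w_J$ in the resulting bound for (4.4) is at most

$$C\frac{n_J^{1/3}}{|J|}\int_0^{|J|}t\psi(t)\,dt+C|J|\int_{|J|}^\infty\frac{\psi(t)}t\,dt\le\frac CN\,n_J^{-2/3}\log(1+n_J).$$

For $J=*$, the first integral extends to $\infty$ and the second is absent, and the same bound holds. Summing over the $N$ replacements proves (4.3). □

To pass from first to second moments, we compare variances.

LEMMA 4.2. *For dyadic arcs $J$ with $n_J\ge1$, we have $\big|\,\|h_J\|-\|h_J'\|\,\big|\le Cn_J^{-1/2}$.*

PROOF. Let $R(e^{i(\theta_1-\theta_2)})$ be $N(N-1)$ times the integral of $\rho$ over $\theta_3,\dots,\theta_N$. This function is the same for the two gases. Write $R(z)=\sum_{|k|\le p}R_kz^k$, where $R_k=R_{-k}$ is real, and put $P_k:=\sum_je^{ik\theta_j}$. Then

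$$E|P_k|^2=N+R_k\quad\text{(continuous gas)},\qquad E|P_k|^2=N+\sum_{n\in\mathbf Z}R_{k+nL}\quad\text{(lattice gas)}.$$

Since $R_k\ge-N$ and $\sum_kR_k=R(1)=0$, we have $\sum_k|R_k|\le CN^2$.

Let $c_k$ be the Fourier coefficients of $\tau_J$, so that $|c_k|\le C/(k^2|J|)$. In either gas, the statistic in question is $\sum_{k\ne0}c_kP_k$. We first check that its part with $|k|\ge L/2$ has norm at most $C/n_J$. In the continuous gas this follows from the orthogonality of the $P_k$ and the bound on $\sum|R_k|$. On the lattice, $P_{k+L}=-P_k$, so this part is a combination of $P_0,\dots,P_{L-1}$ with coefficients $O(L^{-2}|J|^{-1})$. These variables are orthogonal by translation invariance, and $\sum_{k=0}^{L-1}|P_k|^2=NL$, which gives the bound.

The squared norms of the parts with $0<|k|<L/2$ differ by

$$2\sum_{0<k<L/2}|c_k|^2R_{L-k}=2\langle\varphi,f\rangle+O(n_J^{-2}),$$

where now $f(z):=z^LR(z)$ and $\varphi:=\sum_k|c_k|^2e^{ik\theta}$. As $\varphi$ is the autocorrelation of $\tau_J$, its $L^1$ norm is at most $C|J|^2$, and $\varphi^{(4)}$ is a measure of mass at most $C|J|^{-2}$.

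For $0<|z|<1$, write $z=z_1\bar z_2$ with $|z_1|=|z_2|$. Evaluate the Laurent polynomial $\rho$ with its first two variables equal to $z_1$ and $1/\bar z_2$. Taking absolute values under the integral and using Lemma 3.2, we get

$$|z^pR(z)|\le N^2\frac{\mathcal Z_{N-2}}{\mathcal Z_N}|1-z|^{2q}\,E|\chi_{N-2}(z_1)\chi_{N-2}(z_2)|^{2q}\le CN^2\{N(1-|z|)\}^{-2q}.$$

We also have $|z^pR(z)|\le\sum|R_k|\le CN^2$. Since $q\ge2$ and $L-p\ge2$, these bounds and Cauchy's formula give

$$|f_t|+t^4|f_t^{(4)}|\le CN^2(1+Nt)^{-4}.$$

We apply the last formula in (4.2), moving the derivatives to $\varphi$ when $t\le|J|$. This yields

$$|\langle\varphi,f\rangle|\le C\int_0^\infty t^3\min(|J|^{-2},|J|^2t^{-4})\frac{N^2\,dt}{(1+Nt)^4}\le Cn_J^{-2}\log(1+n_J).$$

The squared norms thus differ by $O(1/n_J)$, and the lemma follows. □

The next theorem contains the Haldane–Shastry ground state as the case $q=2$, $N=L/2$.

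THEOREM 4.3. *We assume* (4.1), *and let $A$ contain $\ell$ sites, $1\le\ell\le L-1$. Then*

$$\Big|I(X_A;X_B)-\frac14\log\Big(\frac L\pi\sin\frac{\pi\ell}L\Big)\Big|\le C(q,\varepsilon).$$

PROOF. If $N<3$ or $\Lambda<1$, then $\min(\ell,L-\ell)$ is bounded, and so are both terms. Otherwise, by Theorem 2.4, it suffices to verify (A1) and (A2).

Glue the coupling of Lemma 4.1 to that of $h'$ and $G$ in Theorem 3.3. Define $G_J$ from $G$ as $h_J$ was defined from $h$. It is Gaussian, with variance at most

$$C\sum_{k\ge1}k^{-1}\min\{k|J|,(k|J|)^{-1}\}^2\le C.$$

By Theorem 3.3, $\|h_J'-G_J\|\le Cn_J^{-1/4}$. For $n_J\ge1$, Lemmas 4.1 and 4.2 therefore give

$$E|h_J-G_J|\le Cn_J^{-1/4},\qquad\|h_J\|^2=\|G_J\|^2+O(n_J^{-1/4}).$$

In particular, $\|h_J-G_J\|\le C$. By interpolation, the $L^{4/3}$ norm of $h_J-G_J$ is at most $Cn_J^{-1/8}$. The $L^4$ norm of $G_J$ is bounded, so Hölder's inequality yields

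$$(4.6)\qquad\|h_J-G_J\|^2=\|h_J\|^2-\|G_J\|^2-2E[G_J(h_J-G_J)]\le Cn_J^{-1/8}.$$

If $n_J<1$, then $J$ contains a bounded number of sites and $|h_J|\le C$. Thus (4.6) holds for all dyadic arcs.

Let $Z$ be a point of $\bar h'+\mathbf Z$ nearest to $\bar h$. Then $Z\bmod1$ is uniform and independent of $G$, and

$$\|\bar h-Z\|^2\le E|h_*-h_*'|\le CN^{-1/3}.$$

The average of $h-Z-G$ over $\mathbb T$ is $\bar h-Z$. On passing from a dyadic arc $J$ to one of its halves, the average changes by $\pm(h_J-G_J)/2$. Summing the square roots of (4.6) over the ancestors of a dyadic arc, we obtain the bound in (A1) for that arc, with $\delta=1/16$. Up to a null set, any other arc is a disjoint union of dyadic arcs, with at most four of each length. Another geometric sum proves (A1).

For (A2), recall that $\theta'\in\{0,\alpha\}$ lies midway between two sites. Let $x$ be the distance from $\theta$ to $\theta'$ in $\mathbb T$. If $x<\pi/L$, then $|h(\theta)-h(\theta')|=Nx/(2\pi)\le1$, and (A2) is immediate. Suppose $x\ge\pi/L$. The values $h(\theta)$ and $h(\theta')$ differ by at most $C$ from the averages of $h$ over the arcs of length $1/L$ centered at these points. By (A1), we may replace $h$ by $Z+G$ in those averages at a bounded cost in norm. Hence

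$$\|h(\theta)-h(\theta')\|^2\le C+C\sum_{k\ge1}\frac1k\min(1,kx)^2\min(1,L/k)^2\le C\log(2+Lx)\le CNx.$$

This proves (A2), and with it the theorem. □
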